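\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\def\f{\varphi}
\def\p{\psi}
\def\logic#1{\mathrm{#1}}
\def\classt#1{\mathbf{#1}}
\def\force{\Vdash}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\def\cl#1{\overline{#1}}
\DeclareMathOperator{\Log}{Log}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\title[Modal logics of compactified ordinals]{Roaches and the modal logics of\\ \v{C}ech-Stone compactifications of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in ZFC, the modal logic of the \v{C}ech-Stone compactification of every ordinal. For each $n\geq1$ the logic of $\beta(\omega^n)$ is obtained from $\logic{S4}$ by adding one explicit axiom. It is decidable, and it is the logic of the finite frames called $n$-roaches. The intersection of these logics is the logic of $\beta(\omega^\omega)$, which is decidable but not finitely axiomatizable. This solves two problems of V.~Shehtman. The logic of $\beta(\omega^n)$ was previously known for $n=1$ and, under the Continuum Hypothesis, for $n=2$.
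\end{abstract}
\maketitle

\section{Introduction}
If $\Diamond$ is read as closure, every topological space determines a modal logic extending $\logic{S4}$. McKinsey and Tarski~\cite{MT} showed that for a separable metric space without isolated points this logic is $\logic{S4}$ itself. Bezhanishvili and Harding~\cite{BH} proved, assuming $\mathfrak a=\mathfrak c$, that the logic of $\beta\omega$ is $\logic{S4.1.2}$ and that the logic of $\omega^*$ is $\logic{S4}$. L\'avi\v{c}ka and Verner~\cite{LV} reduced the assumption to the existence of a completely separable MAD family, and Dow~\cite{Dow} removed it. In 2020 Shehtman asked for the corresponding results beyond the ordinal $\omega$ (see~\cite{BBLM}). His first problem is to axiomatize the logic of $\beta(\omega^n)$ for each $n\geq 1$, where the ordinal $\omega^n$ carries the order topology. His second is to describe the logics of the spaces $\beta\gamma$ for arbitrary ordinals $\gamma$. G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan and van~Mill~\cite{BBLM} introduced roaches and used them, together with CH, to solve the first problem for $n=2$. Under a condition on the Cantor normal form of $\gamma$ they also expressed the logic of $\beta\gamma$ in terms of the logics of the spaces $\beta(\omega^n)$. They showed that the latter logics form a strictly decreasing chain, and conjectured that its intersection is again the logic of some $\beta\gamma$.

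We solve both problems in ZFC (Theorems~\ref{T:main} and~\ref{T:all}), and confirm this conjecture. The theorem on $\beta\omega$ is the case $n=1$. The topological part of the solution is an interior map from $\beta(\omega^n)$ onto an arbitrary $n$-roach. It uses neither almost disjoint families nor Parovi\v{c}enko's theorem, which is where CH enters~\cite{BBLM}. The point is that the difficult part of the map need only be defined on some closed subset of the remainder, which we are free to choose. The logical part is an axiom expressing the normality of $\omega^n$, and a proof that this axiom is complete for $n$-roaches.

Section~2 fixes the terminology and collects what we need about \v{C}ech-Stone compactifications. The maps are built in Section~3. In Section~4 we introduce the axioms and derive the completeness theorems.

\section{Preliminaries}
Formulas are built from countably many variables by $\neg$, $\wedge$ and $\Diamond$. The other connectives, including $\Box=\neg\Diamond\neg$, are abbreviations. By $\logic{S4}+\Gamma$ we mean the least set of formulas which contains $\logic{S4}$ and $\Gamma$ and is closed under modus ponens, necessitation and substitution. For example, $\logic{S4.1.2}=\logic{S4}+(\Box\Diamond p\leftrightarrow\Diamond\Box p)$.

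\subsection{Topological semantics}
A \emph{model} on a space $X$ assigns to each formula $\f$ a set $\|\f\|\subseteq X$, so that $\neg$, $\wedge$ and $\Diamond$ correspond to complement, intersection and closure. We write $x\force\f$ for $x\in\|\f\|$. The \emph{logic} $\Log(X)$ of $X$ consists of the formulas true at all points in all models on $X$. The logic of a class of spaces is the intersection of the logics of its members.

A \emph{frame} is a quasi-ordered set, with the upsets as open sets. We write $\up x=\{y:x\leq y\}$ and $\dn x=\{y:y\leq x\}$. The \emph{cluster} of $x$ is $\up x\cap\dn x$, and $x$ is a \emph{root} if $\up x$ is the whole frame. A point $x\in A$ is \emph{quasi-maximal} in $A$ if $A\cap\up x\subseteq\dn x$. The \emph{depth} of a poset is the largest size of a chain in it, and the depth of a point $x$ is the depth of $\up x$.

\subsection{Interior maps}
A map is \emph{interior} if it is continuous and open. If $Y$ is an open subspace of $X$, or the image of $X$ under an interior surjection, then $\Log(X)\subseteq\Log(Y)$. Moreover $\Log(X\oplus Y)=\Log(X)\cap\Log(Y)$. A map $f$ into a finite frame is interior if and only if
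\begin{equation}\label{E:interior}
f^{-1}[\dn x]\text{ is the closure of }f^{-1}(x)\text{ for every }x.
\end{equation}
For these facts see \cite[Section~2]{BBLM}.

\subsection{Roaches}
The following frames come from~\cite{BBLM}. We give the definition in the form in which it will be used.

\begin{definition}
A finite rooted frame $F$ is an \emph{$n$-roach} if it has a point $s$ such that $P=\up s$ is a poset of depth at most $n$ and, for each $w\in F$, the set $P\cap\up w$ has a least element $g(w)$. We write $\classt R_n$ for the class of $n$-roaches and put $\classt R_\infty=\bigcup_n\classt R_n$.
\end{definition}

The map $g\colon F\to P$ is monotone, is the identity on $P$ and sends roots to $s$. For $x\in P$ we have $w\leq x$ if and only if $g(w)\leq x$. The $1$-roaches are the finite rooted frames with a one-point top cluster, so $\Log(\classt R_1)=\logic{S4.1.2}$ (see~\cite{CZ}).

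\subsection{The spaces $\beta X$}
For general background see~\cite{Eng,vM}. A bar denotes closure in $\beta X$, and $X^*=\beta X\setminus X$. If $X$ is locally compact, it is open in $\beta X$. If $X$ is normal, then
\begin{equation}\label{E:normal}
\cl A\cap\cl B=\cl{A\cap B}\quad\text{for closed }A,B\subseteq X.
\end{equation}
Call $X$ a \emph{Boolean sum} if it is given as $\bigoplus_{k\in I}X_k$, where $I$ is countably infinite and the $X_k$ are nonempty compact zero-dimensional Hausdorff spaces. Such a space is locally compact, and disjoint closed subsets of it are separated by a clopen set. The sets $\cl V$, for $V$ clopen in $X$, form a clopen base of $\beta X$. We write $V^*=\cl V\setminus X$. The \emph{projection} $\pi\colon\beta X\to\beta I$ is the continuous map sending $X_k$ to $k$.

\begin{lemma}\label{L:ext}
Let $h$ be an interior map from a Boolean sum $X$ into a finite poset $Q$. There is a unique map $\tilde h\colon\beta X\to Q$ such that
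\[
\tilde h^{-1}[\dn q]=\cl{h^{-1}(q)}\quad\text{for all }q\in Q.
\]
It extends $h$, and $(\pi,\tilde h)\colon\beta X\to\beta I\times Q$ is interior. The latter map is onto if $h[X_k]=Q$ for all $k$.
\end{lemma}
\begin{proof}
By \eqref{E:interior} we have $\cl{h^{-1}(q)}=\cl{h^{-1}[\dn q]}$. So for $p\in\beta X$ the set of all $q$ with $p\in\cl{h^{-1}(q)}$ is a nonempty upset. If it contains $q$ and $q'$, then $p\in\cl{h^{-1}[\dn q\cap\dn q']}$ by \eqref{E:normal}, so it contains a common lower bound of $q$ and $q'$. Hence it has a least element, and this must be $\tilde h(p)$. The map so defined is continuous and extends $h$.

Let $V\subseteq X$ be clopen and put $A_q=\{k:q\in h[V\cap X_k]\}$. We show that
\[
(\pi,\tilde h)[\cl V]=\{(u,q):A_q\in u\}.
\]
This set is open, as $q\leq q'$ implies $A_q\subseteq A_{q'}$, so the lemma will follow. If $p\in\cl V$ and $\tilde h(p)=q$, then $p\in\cl{V\cap h^{-1}(q)}$, whence $A_q\in\pi(p)$. Conversely, let $A_q\in u$. For $k\in A_q$ choose $x_k\in V\cap X_k$ with $h(x_k)=q$, and let $p$ be the limit of these points along $u$. Then $p\in\cl V$, $\pi(p)=u$ and $\tilde h(p)\leq q$. The set $\{x_k:k\in A_q\}$ is closed in $X$, so by \eqref{E:normal} it meets $h^{-1}[\dn\tilde h(p)]$. Thus $\tilde h(p)=q$.
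\end{proof}

We call $\tilde h$ the \emph{canonical extension} of $h$. It is interior, and it satisfies $\tilde h^{-1}[D]=\cl{h^{-1}[D]}$ for each downset $D$. The next lemma is classical (cf.~\cite{vM}).

\begin{lemma}\label{L:sep}
Let $X=\bigoplus_{k<\omega}X_k$ be a Boolean sum.
\begin{itemize}
\item[(a)] If $A\subseteq X$ is closed and $R\subseteq X^*\setminus\cl A$ is $\sigma$-compact, then $\cl R\cap\cl A=\emptyset$.
\item[(b)] If a subspace $M$ of $X^*$ is a Boolean sum, then $\cl M=\beta M$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $R=\bigcup_jR_j$ with $R_j$ compact. Choose clopen sets $V_j\subseteq X$ disjoint from $A\cup X_0\cup\dots\cup X_j$ with $R_j\subseteq\cl{V_j}$. Their union $V$ is clopen, $\cl R\subseteq\cl V$ and $\cl V\cap\cl A=\emptyset$.

(b) It suffices to show that complementary clopen subsets $R,R'$ of $M$ have disjoint closures. Write them as unions of compact sets $R_j$ and $R'_j$. Choose clopen sets $V_j,V'_j\subseteq X\setminus(X_0\cup\dots\cup X_j)$ with $R_j\subseteq\cl{V_j}\subseteq\beta X\setminus R'$ and $R'_j\subseteq\cl{V'_j}\subseteq\beta X\setminus R$. Then $\bigcup_j(V_j\setminus\bigcup_{i\leq j}V'_i)$ and $\bigcup_j(V'_j\setminus\bigcup_{i\leq j}V_i)$ are disjoint clopen subsets of $X$, and their closures contain $R$ and $R'$ respectively.
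\end{proof}

\subsection{Closed subsets of $\omega^*$}
By Lemma~\ref{L:sep}(b), the closure of a countably infinite discrete subset of $\omega^*$ is a copy of $\beta\omega$. So every infinite closed subset of $\omega^*$ contains such a copy. We combine this with Efimov's embedding theorem.

\begin{theorem*}[\cite{Ef}, see also \cite{vM}]
An extremally disconnected compact Hausdorff space whose weight is at most $\mathfrak c$ embeds into $\beta\omega$.
\end{theorem*}

The last lemma of this section takes the place of the almost disjoint families in~\cite{BH,LV,Dow}. It also follows from Dow's theorem, but there is a short direct proof. The proof adapts a known way of finding convergent $\omega_1$-sequences in compact spaces; see~\cite{BSV,JS}.

\begin{lemma}\label{L:poset}
Let $Z\subseteq\omega^*$ be infinite and closed and let $Q$ be a finite rooted poset. Then some closed subset of $Z$ admits an interior map onto $Q$.
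\end{lemma}
\begin{proof}
We use induction on $|Q|$, the case $|Q|=1$ being trivial. Let $q_1,\dots,q_l$ be the points of $Q$ other than the root. Let $\mathbb B$ be the algebra of regular open subsets of $(\{0,\dots,l\}\times2)^{\omega_1}$, and let $\mathbb B_\alpha$ consist of those members which depend only on coordinates below $\alpha$. By the countable chain condition, each member of $\mathbb B$ is the join of countably many basic clopen sets. Hence $\mathbb B=\bigcup_{\alpha<\omega_1}\mathbb B_\alpha$ and $|\mathbb B|\leq\mathfrak c$. By Efimov's theorem we may assume that the Stone space $Y$ of $\mathbb B$ is a subspace of $Z$.

An ultrafilter $p\in Y$ decides the value of every coordinate $\xi$. Let $e_\xi(p)\in\{0,\dots,l\}$ be the first component of this value. Each $e_\xi$ is continuous. Fix $y\in Y$ with $e_\xi(y)=0$ for all $\xi$. For $\alpha<\omega_1$ and $1\leq i\leq l$ consider the closed set
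\[
Z_{\alpha,i}=\{p\in Y: y\cap\mathbb B_\alpha\subseteq p\text{ and }e_\xi(p)=i\text{ for all }\xi\geq\alpha\}.
\]
On it, $e_\xi=0$ for $\xi<\alpha$. A nonempty member of $\mathbb B_\alpha$ meets every nonempty basic set depending on coordinates $\geq\alpha$. So the second components at these coordinates can be prescribed arbitrarily, and $Z_{\alpha,i}$ is infinite. For each successor $\alpha$ use the inductive hypothesis to choose a closed set $M_{\alpha,i}\subseteq Z_{\alpha,i}$ with an interior map onto $\up q_i$.

Let $M_i=\bigcup_\alpha M_{\alpha,i}$. For $\omega\leq\delta<\omega_1$ put
\[
D_{\delta,i}=\bigcup_{\alpha\leq\delta}M_{\alpha,i}=\{p\in M_i:e_\delta(p)=i\}.
\]
This is a Boolean sum, because $M_{\xi+1,i}$ is defined within $M_i$ by the conditions $e_\xi=0$ and $e_{\xi+1}=i$. By Lemmas~\ref{L:sep}(b) and~\ref{L:ext}, the chosen maps extend canonically to an interior map $\cl{D_{\delta,i}}\to\up q_i$. The sets $\cl{D_{\delta,i}}$ increase with $\delta$ and are clopen in $\cl{M_i}$. Therefore the extensions agree, and they define an interior map $f_i$ from $S_i=\bigcup_\delta\cl{D_{\delta,i}}$ onto $\up q_i$.

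A point $p\in\cl{M_i}\setminus S_i$ lies, for each $\delta$, in the closure of $\bigcup_{\alpha>\delta}M_{\alpha,i}$. So it includes each $y\cap\mathbb B_\delta$, that is, $p=y$. Thus $S=\{y\}\cup S_1\cup\dots\cup S_l$ is closed. On $S_i$ the maps $e_\xi$ take only the values $0$ and $i$, and $S_i=\{p\in S:e_\xi(p)=i\text{ for some }\xi\}$. So the $S_i$ are disjoint and open in $S$.

Let $f$ agree with $f_i$ on $S_i$ and send $y$ to the root. Then $f$ is continuous. A basic neighbourhood of $y$ is given by a member of some $y\cap\mathbb B_\delta$, so it contains $M_{\delta+1,i}$ for all $i$ and is mapped onto $Q$. Hence $f$ is also open and onto.
\end{proof}

\section{The interior map construction}

This section is devoted to the following theorem and to its extension to roaches with proper clusters.

\begin{theorem}\label{T:map}
Let $1\leq n<\omega$. Every partially ordered $n$-roach is the image of $\beta(\omega^n)$ under an interior map.
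\end{theorem}

Fix a finite poset $P$. For $t\in P$ we define a countable compact space $K_t$, a point $\infty\in K_t$ and a map $h_t\colon K_t\to P$, by recursion on the depth of $t$. If $t$ is maximal, $K_t=\{\infty\}$. Otherwise $K_t$ is the one-point compactification of $\bigoplus_{t'>t}(\omega\times K_{t'})$, with $\infty$ the new point. We put $h_t(\infty)=t$ and let $h_t$ agree with $h_{t'}$ on each of these copies of $K_{t'}$. By induction, $h_t$ is interior and its range is $\up t$.

The map $h_s$ and its canonical extension will account for the upper part $\up s$ of a roach. The rest is supplied by the next proposition.

\begin{proposition}\label{P:lift}
Let $B$ be a finite rooted poset and $g\colon B\to P$ a monotone map sending the root to $t$. Let $I$ be a countably infinite set, $X=I\times K_t$ and $h(k,x)=h_t(x)$. For every infinite closed $Z\subseteq I^*$ there are a closed set $E\subseteq\pi^{-1}[Z]$ and an interior surjection $f\colon E\to B$ such that $g\circ f=\tilde h$ on $E$.
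\end{proposition}

\begin{proof}
We use induction on the depth of $t$. We may assume $I=\omega$. We identify $\beta I$ with the closure of $I\times\{\infty\}$ in $\beta X$. Then $\pi$ is a retraction onto $\beta I$, and $\beta I=\tilde h^{-1}(t)$.

The set $H=g^{-1}(t)$ is a downset of $B$ containing the root. To each $v\in B\setminus H$ allot infinitely many of the copies of $K_{g(v)}$ from the definition of $K_t$, no copy being allotted twice. Let $J_v$ consist of $\infty$ and the copies allotted to $v$. These sets are closed, so by \eqref{E:normal}
\begin{equation}\label{E:disjoint}
\cl{I\times J_v}\cap\cl{I\times J_{v'}}=\beta I\quad\text{for }v\neq v'.
\end{equation}
Let $B_v$ be $\up v$ with a new least element $\bot$, and put $g(\bot)=t$. We first work inside a single fibre of $\pi$.

\begin{claim}\label{C:fibre}
For $v\in B\setminus H$ and $u\in I^*$ there are a closed set $N\subseteq\pi^{-1}(u)\cap\cl{I\times J_v}$ and an interior surjection $e\colon N\to B_v$ such that $e^{-1}(\bot)=\{u\}$ and $g\circ e=\tilde h$ on $N$.
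\end{claim}
\begin{proof}[Proof of Claim]
Let $t'=g(v)>t$, and identify $D=I\times(J_v\setminus\{\infty\})$ with $\omega\times\omega\times K_{t'}$. Put $I'=\{(k,i):i\leq k<\omega\}$ and $X'=I'\times K_{t'}$, and let $h'$ and $\pi'$ be the corresponding maps. Let $Z'\subseteq(I')^*$ be the closed set of ultrafilters whose image under $(k,i)\mapsto k$ is $u$. It is infinite, since for each $i$ it has a member containing $\{(k,i):k\geq i\}$. The inductive hypothesis gives a closed set $E'\subseteq(\pi')^{-1}[Z']$ and an interior surjection $f'\colon E'\to\up v$ with $g\circ f'=\widetilde{h'}$ on $E'$.

We pull $E'$ back along the local homeomorphism
\[
\rho\colon D\to X',\qquad\rho(k,j,z)=\bigl((k,\ j\bmod(k+1)),\ z\bigr).
\]
Call $V\subseteq D$ \emph{bounded} if it is clopen in $X$, and let $O$ be the union of the sets $V^*$ for bounded $V$. If a clopen set $U\subseteq X$ misses $I\times\{\infty\}$, then $U\cap(I\times J_v)$ is bounded. It follows that
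\begin{equation}\label{E:O}
O=(X^*\cap\cl{I\times J_v})\setminus\beta I.
\end{equation}
For bounded $V$, the map $\rho|V$ extends continuously to $\cl V=\beta V$. The extensions agree on overlaps. They commute with the maps to $\beta\omega$ induced by the coordinate $k$, so they send remainder to remainder. Hence they define a continuous map $\tilde\rho\colon O\to(X')^*$.

The part of a bounded set $V$ over each $k$ is compact. So $\rho[V]$ is clopen in $X'$, and $\tilde\rho[V^*]=\rho[V]^*$. Thus $\tilde\rho$ is open. Next, $\tilde h(p)\leq x$ holds if and only if $x\in h[V]$ for all $\cl V$ in a neighbourhood base at $p$. For $p\in O$, the sets $\cl V\ni p$ with $V$ bounded form such a base, and the corresponding sets $\cl{\rho[V]}$ form a base at $\tilde\rho(p)$. Since $h[V]=h'[\rho[V]]$, we obtain $\widetilde{h'}\circ\tilde\rho=\tilde h$ on $O$.

Put $N=\{u\}\cup\tilde\rho^{-1}[E']$. The set $\tilde\rho^{-1}[E']$ is closed in $O$ and contained in $\pi^{-1}(u)$. As $u$ is the only point of $\beta I$ in this fibre, \eqref{E:O} shows that $N$ is closed. Let $e(u)=\bot$ and let $e=f'\circ\tilde\rho$ elsewhere. Then $g\circ e=\tilde h$ on $N$. The restriction of $\tilde\rho$ to the full preimage of $E'$ is an interior map into $E'$. So $e$ is interior on $N\setminus\{u\}$ and continuous on $N$.

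It remains to check that $e[N\cap\cl U]=B_v$ whenever $U\subseteq X$ is clopen and $u\in\cl U$. The set $A=\{k:(k,\infty)\in U\}$ belongs to $u$. For $k\in A$ choose $j_k$ such that $(k,j,z)\in U$ for all $j\geq j_k$ and all $z$. Then
\[
V=\{(k,j,z)\in D:k\in A,\ j_k\leq j\leq j_k+k\}
\]
is a bounded subset of $U$, and $\rho[V]$ is the whole part of $X'$ over $A$. Hence $E'\subseteq\tilde\rho[V^*]$, which gives what we need.
\end{proof}

Choose distinct points $u_k\in Z$, $k<\omega$, forming a discrete set, and let $L\subseteq Z$ be its closure. Given $v\in B\setminus H$, apply the claim to each $u_k$. The resulting sets lie in the fibres $\pi^{-1}(u_k)$, so their union $M_v$ is a Boolean sum. By Lemma~\ref{L:sep}(b), its closure $N_v$ is $\beta M_v$. Let $f_v\colon N_v\to B_v$ be the canonical extension of the union of the maps from the claim. Note that $N_v\subseteq\cl{I\times J_v}$ and $f_v^{-1}(\bot)=L$.

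\begin{claim}\label{C:glue}
\textup{(a)} If $p\in N_v$ and $b\geq f_v(p)$, then each neighbourhood of $p$ contains a point $p'\in N_v$ with $\pi(p')=\pi(p)$ and $f_v(p')=b$.

\textup{(b)} We have $g\circ f_v=\tilde h$ on $N_v$. In particular $N_v\cap\beta I=L$.
\end{claim}
\begin{proof}[Proof of Claim]
(a) The map $\pi|N_v$ is the projection $\beta M_v\to\beta\omega$ followed by the continuous extension of $k\mapsto u_k$. So (a) follows from the openness assertion in Lemma~\ref{L:ext}.

(b) Fix $x\in P$. Let $C=\tilde h^{-1}[\dn x]$, which is the closure of a closed subset of $X$. The two maps agree on $M_v$, so by the definition of $f_v$ we have $(g\circ f_v)^{-1}[\dn x]=\cl{M_v\cap C}$. We must show that this set is all of $N_v\cap C$. If $p\in N_v$ lies outside it, take a clopen neighbourhood $U$ of $p$ missing $M_v\cap C$. The set $U\cap M_v$ is $\sigma$-compact, misses $C$, and has $p$ in its closure. By Lemma~\ref{L:sep}(a), $p\notin C$.
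\end{proof}

By Lemma~\ref{L:poset} there are a closed set $E_0\subseteq L$ and an interior surjection $f_0\colon E_0\to H$. For $v\in B\setminus H$ let $C_v=f_0^{-1}[H\cap\dn v]$, and put
\[
E_v=N_v\cap\pi^{-1}[C_v],\qquad E=E_0\cup\bigcup_{v\in B\setminus H}E_v.
\]
All these sets are closed, $E\subseteq\pi^{-1}[Z]$, and $E_v\cap\beta I=C_v\subseteq E_0$. By \eqref{E:disjoint}, the sets $E_v\setminus E_0$ are pairwise disjoint. Let $f$ agree with $f_0$ on $E_0$ and with $f_v$ on $E_v\setminus E_0$. Then $f$ maps $E$ into $B$, and $g\circ f=\tilde h$ on $E$.

We verify \eqref{E:interior} for $b\in B$. If $b\in H$, then $f^{-1}[\dn b]=f_0^{-1}[\dn b]$, which is the closure of $f_0^{-1}(b)$. If $b\notin H$, then
\[
f^{-1}[\dn b]=\bigcup\{E_v\cap f_v^{-1}[\dn b]:v\in B\setminus H,\ v\leq b\},
\]
where on the right $\dn b$ is taken in $B_v$. Indeed, $v\leq b$ implies $C_v\subseteq C_b$, so both sides meet $E_0$ in $C_b$, and they clearly agree off $E_0$. The right-hand side is closed. By Claim~\ref{C:glue}(a), the subset $E_v\cap f_v^{-1}(b)$ of $f^{-1}(b)$ is dense in its $v$-th term. So $f$ is interior. Its range is an upset containing the root, so it is onto.
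\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:map}]
Let $F$ be a partially ordered $n$-roach with $s$, $P$ and $g$ as in the definition. Put $X=\omega\times K_s$, $h(k,x)=h_s(x)$ and $B=F\setminus P$. If $B$ is nonempty, it is a downset containing the root, and Proposition~\ref{P:lift} gives a closed set $E\subseteq X^*$ and an interior surjection $f\colon E\to B$ with $g\circ f=\tilde h$. If $B$ is empty, let $E=\emptyset$.

Extend $f$ to $\beta X$ by letting it agree with $\tilde h$ off $E$. For $x\in B$, condition \eqref{E:interior} continues to hold because $E$ is closed. For $x\in P$, the identity $g\circ f=\tilde h$ gives
\[
f^{-1}[\dn x]=\tilde h^{-1}[\dn x]=\cl{h^{-1}(x)},
\]
and $h^{-1}(x)\subseteq f^{-1}(x)$ because $E$ misses $X$. So $f$ is an interior map from $\beta X$ onto $F$.

Let $d\leq n$ be the depth of $s$. The $(d-1)$-st Cantor-Bendixson derivative of $K_s$ is a single point. By the Mazurkiewicz-Sierpi\'nski theorem~\cite{MS}, a countable compact Hausdorff space with this property is homeomorphic to the ordinal interval $[1,\omega^{d-1}]$. Since $\omega^n\cong\omega\times[1,\omega^{n-1}]$, we may regard $\beta X$ as a clopen subset of $\beta(\omega^n)$. Send its complement to a maximal point of $P$.
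\end{proof}

As in~\cite{BH,LV}, proper clusters are obtained from resolvability.

\begin{corollary}\label{C:map}
Every $n$-roach is the image of $\beta(\omega^n)$ under an interior map.
\end{corollary}
\begin{proof}
Let $F$ be an $n$-roach with $P$ and $g$ as before. The poset $F'$ of its clusters $[x]$ is again an $n$-roach. Apply Theorem~\ref{T:map} on each summand of $Y=\omega\times\beta(\omega^n)$. Lemma~\ref{L:ext} then gives an interior surjection $\beta Y\to\beta\omega\times F'$. Since $\beta Y=\beta(\omega\times\omega^n)\cong\beta(\omega^n)$, it suffices to find an interior surjection $\kappa\colon\beta\omega\times F'\to F$.

Let $r=|F|$. A compact Hausdorff space without isolated points can be partitioned into $r$ dense sets~\cite{Hew}. Let $T_1,\dots,T_r$ be such a partition of $\omega^*$. List each cluster $b$ as $b_1,\dots,b_r$, with repetitions. Put $\kappa(u,b)=b_j$ for $u\in T_j$ and $\kappa(u,b)=g(b_1)$ for $u\in\omega$. If $x\notin P$, then $\kappa^{-1}[\dn x]=\omega^*\times\dn[x]$, and $\kappa^{-1}(x)$ contains some $T_j\times\{[x]\}$. If $x\in P$, then $\kappa^{-1}[\dn x]=\beta\omega\times\dn[x]$, and $\kappa^{-1}(x)$ contains $\beta\omega\times\{[x]\}$. In both cases \eqref{E:interior} holds.
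\end{proof}

\section{Completeness results}

We need two sequences of formulas. The first describes scattered spaces:
\begin{gather*}
\sigma_0=\bot,\qquad\sigma_{n+1}=p_n\to\Box(p_n\vee\sigma_n),\\
\sigma_\infty=p_0\to\Diamond\bigl(p_0\wedge(\Box(p_0\to p_1)\vee\Box(p_0\to\neg p_1))\bigr).
\end{gather*}
For the second, abbreviate $\Diamond(\f\wedge\Box(\f\to\p))$ by $\f\langle\p\rangle$ and put
\[
\mu_0=\top,\qquad\mu_{j+1}=\mu_j\langle q\rangle\wedge\mu'_j\langle q'\rangle.
\]
Here $\mu'_j$ is a copy of $\mu_j$ in new variables, $q$ and $q'$ are two further new variables, and none of the variables $p_i$ is used. For instance, $\mu_1$ is equivalent to $\Diamond\Box q\wedge\Diamond\Box q'$.

\begin{definition}
Let $\mathrm A_{j,n}$ be the formula $\mu_j\to\Diamond(\mu_j\wedge\Box\sigma_n)$. We put
\[
\Lambda_n=\logic{S4}+\mathrm A_{n,n}\quad(1\leq n<\omega),\qquad
\Lambda_\infty=\logic{S4}+\{\mathrm A_{j,\infty}:j<\omega\}.
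\]
\end{definition}

\begin{theorem}\label{T:main}
\textup{(a)} For $1\leq n<\omega$ we have $\Log(\beta(\omega^n))=\Lambda_n=\Log(\classt R_n)$.

\textup{(b)} If $\xi\geq\omega$ and $\omega^\xi$ has countable cofinality, then
\[
\Log(\beta(\omega^\xi))=\Lambda_\infty=\Log(\classt R_\infty)=\bigcap_{1\leq n<\omega}\Lambda_n.
\]

\textup{(c)} All these logics are decidable.
\end{theorem}

The proof combines Corollary~\ref{C:map} with two lemmas. The first one generalizes the normality argument by which particular frames are excluded in~\cite{BBLM}.

\begin{lemma}\label{L:sound}
Let $X$ be a scattered, locally compact, normal Hausdorff space. Then $\Lambda_\infty\subseteq\Log(\beta X)$. If the $n$-th derivative $X^{(n)}$ is empty, then $\Lambda_n\subseteq\Log(\beta X)$.
\end{lemma}
\begin{proof}
Call a closed set $C\subseteq\beta X$ \emph{supported} if $C\cap X$ is dense in $C$. The whole space is supported. If $C$ is supported and $U$ is open, then $\cl{C\cap U}$ is supported. By \eqref{E:normal}, the intersection of two supported sets is supported. Hence $\|\mu_j\|$ is supported in every model on $\beta X$. As $X$ is open in $\beta X$, the formula $\mathrm A_{j,n}$ is therefore valid in $\beta X$ whenever $\sigma_n$ is valid in $X$.

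The formula $\sigma_\infty$ is valid in $X$ because the isolated points of the subspace $\|p_0\|$ are dense in it. A point outside $X^{(n+1)}$ has a neighbourhood whose other points lie outside $X^{(n)}$. So, by induction, $\sigma_n$ is true at every point of $X\setminus X^{(n)}$.
\end{proof}

\begin{lemma}\label{L:fmp}
Let $1\leq n\leq\infty$ and let $\f\notin\Lambda_n$ have $m$ subformulas. Put $N=n$ if $n$ is finite and $N=m+1$ otherwise. Then $\f$ is refuted on an $N$-roach with at most $2N4^m$ points.
\end{lemma}
\begin{proof}
Let $W$ be the canonical model of $\Lambda_n$. Its points are the maximal consistent sets, $x\leq y$ means that $\Diamond\eta\in x$ for all $\eta\in y$, and $x\force\p$ if and only if $\p\in x$. The sets $[\p]=\{x:\p\in x\}$ form a clopen base of a compact topology on $W$, to which the word ``closed'' refers in this proof. The sets $\up x$ and $\dn x$ are closed. By compactness and Zorn's lemma, each point of a closed set lies below a quasi-maximal point of that set (see~\cite{Fine,CZ}).

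Let $G$ be the upset of those points which contain $\Box\sigma$ for every substitution instance $\sigma$ of $\sigma_n$. It has the following properties.
\begin{itemize}
\item[(G1)] If $n$ is finite, $G$ is a poset of depth at most $n$.
\item[(G2)] If $n=\infty$ and $x\in G$ is quasi-maximal in $[\delta]$, then $\up x\cap[\delta]=\{x\}$.
\end{itemize}
If (G1) failed, there would be $x_n\leq\dots\leq x_0$ in $G$ with consecutive terms distinct. Substituting for $p_i$ a formula true at $x_{i+1}$ and false at $x_i$, we would refute $\sigma_i$ at $x_i$ for each $i\leq n$, which is impossible. For (G2), substitute $\delta$ for $p_0$ and an arbitrary $\p$ for $p_1$ in $\sigma_\infty$. This shows that $\p$ has a constant truth value on the cluster $\up x\cap[\delta]$ of $x$ in $[\delta]$.

Let $R_0$ be the set of quasi-maximal points of $W$. Let $R_{j+1}$ be the set of points which are quasi-maximal in $\dn y\cap\dn z$ for some $y,z\in R_j$. Taking $y=z$ we see that $R_j\subseteq R_{j+1}$. Put $R=\bigcup_jR_j$. By the existence of quasi-maximal points, $R\cap\up w$ is nonempty and downward directed for each $w\in W$.

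\begin{claim}
$R\subseteq G$.
\end{claim}
\begin{proof}[Proof of Claim]
We first show by induction on $j$ that
\begin{equation}\label{E:star}
\text{if }\p\in x\in R_j,\text{ then }x\force\mu\wedge\Box(\mu\to\Diamond\p)\text{ for some instance }\mu\text{ of }\mu_j.
\end{equation}
For $j=0$ this is clear. Let $x$ be quasi-maximal in $\dn y\cap\dn z$, where $y,z\in R_j$, and let $\p\in x$. Then $\up x\cap\dn y\cap\dn z\subseteq[\Diamond\p]$. By compactness there are $\eta\in y$ and $\zeta\in z$ with
\[
\up x\cap[\Diamond\eta]\cap[\Diamond\zeta]\subseteq[\Diamond\p].
\]
Let $\nu$ and $\nu'$ be the instances of $\mu_j$ which \eqref{E:star} provides for $\eta\in y$ and for $\zeta\in z$. The formula $\mu=\nu\langle\Diamond\eta\rangle\wedge\nu'\langle\Diamond\zeta\rangle$ is an instance of $\mu_{j+1}$. It is true at $x$, and it implies $\Diamond\eta\wedge\Diamond\zeta$ in $\logic{S4}$. This proves \eqref{E:star}.

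It follows that $R_j\subseteq G$ whenever $\mathrm A_{j,n}\in\Lambda_n$. For suppose that $x\in R_j$ contains $\p=\Diamond\neg\sigma$, where $\sigma$ is an instance of $\sigma_n$, and take $\mu$ from \eqref{E:star}. Then $x\force\Box(\mu\to\Diamond\neg\sigma)$, whereas the axiom gives $x\force\Diamond(\mu\wedge\Box\sigma)$. This settles the case $n=\infty$.

For finite $n$ we obtain $R_n\subseteq G$. We check that for $1\leq j\leq n$ every $x\in R_j\setminus R_{j-1}$ has depth at least $j+1$. If $j=1$, this holds because $x$ is not quasi-maximal in $W$. If $j>1$, then $x$ is quasi-maximal in $\dn y\cap\dn z$ for some $y,z\in R_{j-1}$, one of which, say $y$, is not in $R_{j-2}$. Then $x<y$, and $y$ has depth at least $j$ by induction. Now (G1) yields $R_n=R_{n-1}$, so $R=R_n\subseteq G$.
\end{proof}

Let $\Sigma$ be the set of subformulas of $\f$. For $w\in W$ let $D(w)$ be the set of formulas in $w\cap\Sigma$ which begin with $\Diamond$. For $x\in G$ let $r(x)$ be the depth of $x$ if $n$ is finite, and $|D(x)|+1$ otherwise. Put $c(x)=(r(x),D(x))$ and order $Q=c[G]$ by
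\[
(r,D)<(r',D')\iff r>r'\text{ and }D\supseteq D'.
\]
Then $Q$ is a poset of depth at most $N$ with at most $N2^m$ points, and $c$ is monotone. For each $t\in Q$ choose $x_t\in c^{-1}(t)$ such that no other point of $c^{-1}(t)$ lies above $x_t$. For finite $n$ any choice will do. For $n=\infty$ use (G2), with $\delta$ the formula which specifies the set $D$.

For $w\in W$, the set $c[R\cap\up w]$ is finite, nonempty and downward directed. Let $g(w)$ be its least element. The map $g\colon W\to Q$ is monotone. Put $b_w=(w\cap\Sigma,g(w))$, and let $F$ be the disjoint union of $Q$ and $\{b_w:w\in W\}$. Extend the order of $Q$ to a quasi-order on $F$ by
\begin{align*}
b_w\leq b_{w'}&\iff D(w)\supseteq D(w')\text{ and }g(w)\leq g(w'),\\
b_w\leq t&\iff g(w)\leq t\qquad(t\in Q),
\end{align*}
keeping $Q$ an upset. Then $|F|\leq2N4^m$, and each $\up b_w$ is an $N$-roach with $s=g(w)$.

Label $t\in Q$ by $x_t\cap\Sigma$ and $b_w$ by $w\cap\Sigma$. Make a variable true at the points whose label contains it. We show by induction that a formula of $\Sigma$ is true at a point exactly when it belongs to the label. Only the step for $\Diamond\p$ needs an argument.

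Suppose that $\p$ is in the label of $t'\in Q$, so that $\Diamond\p\in D(x_{t'})$. If $t\leq t'$, then $\Diamond\p\in D(x_t)$. If $b_w\leq t'$, choose $y\in R\cap\up w$ with $c(y)=g(w)$. Then $\Diamond\p\in D(y)\subseteq D(w)$. Similarly, if $\p$ is in the label of $b_{w'}\geq b_w$, then $\Diamond\p\in D(w')\subseteq D(w)$.

Conversely, if $\Diamond\p\in w$, then some $w'\geq w$ contains $\p$, and $b_w\leq b_{w'}$. If $\Diamond\p\in x_t$, then either $\p\in x_t$, or $\p\in y$ for some $y\geq x_t$ different from $x_t$. In the second case $t'=c(y)>t$ and $\Diamond\p\in x_{t'}$. After finitely many repetitions we reach a point above $t$ whose label contains $\p$.

Finally, some $w\in W$ omits $\f$, and then $\f$ is refuted on $\up b_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) Ordinals are scattered, locally compact and normal, and the $n$-th derivative of $\omega^n$ is empty. So Lemma~\ref{L:sound}, Corollary~\ref{C:map} and Lemma~\ref{L:fmp} give, in turn,
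\[
\Lambda_n\subseteq\Log(\beta(\omega^n))\subseteq\Log(\classt R_n)\subseteq\Lambda_n.
\]

(b) Given $n$, choose a cofinal sequence $(\delta_k)_{k<\omega}$ in $\omega^\xi$ with $\delta_k+\omega^{n-1}\leq\delta_{k+1}$. The union of the intervals $[\delta_k+1,\delta_k+\omega^{n-1}]$ is a clopen copy of $\omega^n$. Hence $\beta(\omega^\xi)$ contains a clopen copy of $\beta(\omega^n)$. By (a) and the two lemmas,
\[
\Lambda_\infty\subseteq\Log(\beta(\omega^\xi))\subseteq\bigcap_{1\leq n<\omega}\Lambda_n=\Log(\classt R_\infty)\subseteq\Lambda_\infty.
\]

(c) By Lemma~\ref{L:fmp}, a formula needs to be tested only on a computable finite list of roaches.
\end{proof}

We turn to arbitrary ordinals. For finite $\xi$ let $\logic{Grz}_{\xi+1}$ be the logic of finite posets of depth at most $\xi+1$. For infinite $\xi$ let it be the logic $\logic{Grz}$ of all finite posets. By the Abashidze-Blass theorem (\cite{Aba,Bla}, see \cite[Section~4]{BBLM}), a successor ordinal $\gamma$ with $\omega^\xi\leq\gamma<\omega^{\xi+1}$ has the logic $\logic{Grz}_{\xi+1}$.

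\begin{theorem}\label{T:all}
Let $\gamma=\omega^{\xi_1}+\dots+\omega^{\xi_k}$, where $k\geq1$ and $\xi_1\geq\dots\geq\xi_k$. Then
\[
\Log(\beta\gamma)=
\begin{cases}
\logic{Grz}_{\xi_1+1}&\text{if }\operatorname{cf}\gamma\neq\omega,\\
\Lambda_{\xi_k}&\text{if }0<\xi_k<\omega\text{ and }k=1,\\
\logic{Grz}_{\xi_1+1}\cap\Lambda_{\xi_k}&\text{if }0<\xi_k<\omega\text{ and }k>1,\\
\Lambda_\infty&\text{if }\xi_k\geq\omega\text{ and }\operatorname{cf}\gamma=\omega.
\end{cases}
\]
\end{theorem}
\begin{proof}
If $\gamma$ is a successor, then $\beta\gamma=\gamma$. If $\gamma$ has uncountable cofinality, then $\beta\gamma=\gamma+1$. In both cases the Abashidze-Blass theorem applies.

Let $\operatorname{cf}\gamma=\omega$. For $k=1$ use Theorem~\ref{T:main}. For $k>1$ we decompose as in \cite[Section~4]{BBLM}. If $\gamma'$ is the sum of the first $k-1$ terms, then $\gamma\cong(\gamma'+1)\oplus\omega^{\xi_k}$. Therefore
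\[
\Log(\beta\gamma)=\logic{Grz}_{\xi_1+1}\cap\Log(\beta(\omega^{\xi_k})),
\]
and Theorem~\ref{T:main} identifies the second logic. If that logic is $\Lambda_\infty$, it is contained in the first one by Lemma~\ref{L:sound} applied to $\gamma'+1$.
\end{proof}

The infinite list of axioms for $\Lambda_\infty$ cannot be replaced by a finite one.

\begin{theorem}
The logic $\Lambda_\infty$ of $\beta(\omega^\omega)$ is not finitely axiomatizable.
\end{theorem}
\begin{proof}
Let $F_k$ have levels $1,\dots,k+1$, level $i$ consisting of two points $a_i$ and $b_i$. Each point lies below all points whose level has a smaller number. The two points of a level are incomparable, except that level $k+1$ is a cluster.

For each $j\leq k$ there is a model on $F_k$ in which $\|\mu_j\|$ is the union of the levels $j+1,\dots,k+1$. To pass from $j<k$ to $j+1$, interpret the new variables $q$ and $q'$ by $\{a_{j+1}\}$ and $\{b_{j+1}\}$. Take such a model for $j=k$, and interpret $p_0$ by the last level and $p_1$ by $\{a_{k+1}\}$. This refutes $\mathrm A_{k,\infty}$. So no $F_k$ validates $\Lambda_\infty$, and it suffices to show that each $\f\in\Lambda_\infty$ is valid in $F_k$ for all large $k$.

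Let $\f$ have $m$ subformulas, let $k\geq m+2$, and fix a model on $F_k$. Let $D_i$ be the set of subformulas of $\f$ of the form $\Diamond\p$ which are true somewhere on level $i$. These sets increase with $i$, so $D_i=D_{i+1}$ for some $1\leq i<k$. Insert a single point $z$ between levels $i$ and $i+1$, satisfying the same variables as $a_{i+1}$. It satisfies exactly the formulas which $a_{i+1}$ satisfied in the old model.

If $\Diamond\p$ is a subformula of $\f$ and $z\force\p$, then $\Diamond\p\in D_i$, so $\Diamond\p$ was already true at all old points below $z$. By induction, the subformulas of $\f$ keep their truth values at all old points. The new frame is a roach with $s=z$, so $\f$ is true throughout it, and hence throughout the old model.
\end{proof}

In~\cite{LV}, completeness for $\beta\omega$ is formulated for arbitrary sets of premises, with $\Gamma\vdash\f$ meaning that $\f$ follows from $\Gamma$ and the theorems of the logic by modus ponens and necessitation. For infinite $\Gamma$ there need not be a finite countermodel, so this form requires an additional step. It too holds in ZFC. A similar use of ultrafilters to define a model appears in~\cite{GH}.

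\begin{proposition}\label{P:strong}
$\Gamma\vdash_{\logic{S4.1.2}}\f$ if and only if $\f$ is true everywhere in each model on $\beta\omega$ in which $\Gamma$ is true everywhere.
\end{proposition}
\begin{proof}
Soundness follows from Theorem~\ref{T:main}. Suppose that $\Gamma\nvdash\f$, and enumerate $\Gamma\cup\{\top\}$ as $\delta_0,\delta_1,\dots$. For each $k$, the formula $\Box(\delta_0\wedge\dots\wedge\delta_k)\to\f$ fails at the root of some $1$-roach. By Corollary~\ref{C:map} there is a model on a copy $Z_k$ of $\beta\omega$ in which $\delta_0,\dots,\delta_k$ are true everywhere, $\f$ fails at a point $z_k$, and all isolated points satisfy the same formulas. Pick an isolated point $i_k\in Z_k$. Let $Z=\bigoplus_kZ_k$, so that $\beta Z\cong\beta\omega$, and write $|\p|\subseteq Z$ for the set where $\p$ is true. Fix $u\in\omega^*$ and put $E=\pi^{-1}(u)$.

For $p\in E$ choose an ultrafilter $\mathcal U_p$ on the set $Z$ containing all closed $A\subseteq Z$ with $p\in\cl A$. This is possible by \eqref{E:normal}, and $\mathcal U_p$ converges to $p$. If $p$ is the limit along $u$ of points $x_k\in Z_k$, take for $\mathcal U_p$ the image of $u$ under $k\mapsto x_k$. By \eqref{E:normal} this choice is admissible and does not depend on the sequence. For $p\notin E$ let $\mathcal U_p$ be the image of $u$ under $k\mapsto i_k$. Declare $p\force\p$ if and only if $|\p|\in\mathcal U_p$.

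To see that this is a model on $\beta Z$ we check the clause for $\Diamond$. It holds on the open set $\beta Z\setminus E$, because $\mathcal U_p$ is constant there and the $i_k$ are isolated. Let $p\in E$. If $|\Diamond\p|\in\mathcal U_p$, then each clopen neighbourhood of $p$ meets $|\p|\cap Z_k$ for $u$-almost all $k$, so it contains a point of $E$ satisfying $\p$. If $|\Diamond\p|\notin\mathcal U_p$, then $p\notin\cl{|\p|}$, so $\p$ fails at all points of $E$ near $p$. It also fails off $E$, since $i_k\in|\p|$ implies $Z_k\subseteq|\Diamond\p|$.

In this model $\Gamma$ is true everywhere, and $\f$ fails at the limit of the $z_k$ along $u$.
\end{proof}

\section{Conclusion}
Theorems~\ref{T:main} and~\ref{T:all} answer Shehtman's two problems, and the answers do not depend on additional set-theoretic axioms. It also follows that CH can be dropped from the axiomatization of the logic of $\beta(\omega^2)$ given in~\cite{BBLM}. Indeed, the assertion that those axioms generate $\Lambda_2$ is arithmetical and provable in ZFC${}+{}$CH, hence provable in ZFC.

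We have treated infinite sets of premises only for $\beta\omega$. The proof of Proposition~\ref{P:strong} uses the single top point of a $1$-roach, and we leave open whether the same statement holds for $\Lambda_n$ and $\beta(\omega^n)$ when $n\geq2$.

\end{document}
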